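# Random Surfaces that Eliminate Single Scattering at Finite Wavelengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct random surfaces of arbitrary roughness for which the single-scattering (Kirchhoff) contribution to the incoherent light is exactly zero within a specified range of angles. No geometrical optics limit is taken, and the cancellation holds in individual realizations, at every wavelength longer than a design value. These surfaces come arbitrarily close to a lower bound on the mean slope, which we derive. We also show that, at a given wavelength and angle of incidence, every piecewise continuous angular distribution allowed by energy conservation is exactly the single-scattering distribution of a stationary, ergodic surface, in one or two dimensions.

---

Enhanced backscattering and the other multiple-scattering effects produced by a rough surface are usually seen against a background of singly scattered light. If this background can be removed from a range of angles, whatever light remains there can be attributed to multiple scattering, without a subtraction that depends on a model.

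Two kinds of surfaces have been proposed for this purpose. Those of West and O'Donnell$^{(1)}$ have a gap in their power spectrum, which removes single scattering to lowest order in the height. Maradudin, Simonsen, Leskova, and Méndez$^{(2)}$ lifted the restriction to weak roughness by building the surface from facets with no small slopes. Their cancellation holds in the geometrical optics limit, and they found a residue in the Kirchhoff approximation itself. The geometrical method has since been extended to two-dimensional surfaces and to general angular distributions.$^{(3)}$ A separate line of work concerns stealthy hyperuniform systems, whose spectra vanish near the origin. Such arrays of identical scatterers have been generated numerically and fabricated,$^{(4)}$ and point processes and random fields with exact gaps have been constructed.$^{(5)}$ For a rough surface, however, the gap is needed in a nonlinear function of the height, and nonlinear operations generally destroy it.$^{(6)}$

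In this paper we obtain three results. The first is an explicit family of surfaces for which the Kirchhoff term vanishes exactly in a range of angles, over a band of wavelengths. The second is a sharp bound on the slope that such a cancellation requires. The third is an exact solution, at finite wavelength, of the problem of prescribing the Kirchhoff intensity at all scattering angles. We borrow three ideas: the one-sided spectrum of a Blaschke product, familiar in modulation theory;$^{(7)}$ Logan's click modulation;$^{(8)}$ and the nonradiating sources of Devaney and Wolf.$^{(9)}$

To see what is required, consider a Dirichlet surface $x_3=\zeta(\mathbf x)$, where $\mathbf x$ has $d=1$ or $2$ components. For $d=1$ this describes s-polarized light on a perfect conductor. Let $\mathbf k$ and $\mathbf q$ be the components of the incident and scattered wave vectors along the mean surface, and put

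$$
k_0=\frac{2\pi}{\lambda},\qquad \alpha_0(q)=(k_0^2-q^2)^{1/2},\qquad \mathbf Q=\mathbf q-\mathbf k,\qquad \alpha=\alpha_0(q)+\alpha_0(k),
$$

with $\operatorname{Re}\alpha_0,\operatorname{Im}\alpha_0\ge0$. As in Ref. 2, single scattering means the inhomogeneous term of the surface integral equation, that is, the Kirchhoff term. Its amplitude is$^{(10)}$

$$
R(\mathbf q|\mathbf k)=-\frac{Q^2+\alpha^2}{2\alpha\,\alpha_0(q)}\int d^dx\;e^{-i\mathbf Q\cdot\mathbf x}\,e^{-i\alpha\zeta(\mathbf x)}. \tag{1}
$$

For a perfect conductor and any other polarization only the prefactor changes. The incoherent part of the mean differential reflection coefficient is

$$
\left\langle\frac{\partial R}{\partial\Omega_s}\right\rangle_{incoh}=\frac{k_0^d}{\cos\theta_0}\left(\frac{Q^2+\alpha^2}{2k_0\alpha}\right)^2S(\mathbf Q,\alpha). \tag{2}
$$

Here $\theta_0$ is the angle of incidence, $d\Omega_s$ is the element of scattering angle ($d\theta_s$ when $d=1$), and $S$ is the spectral density of $e^{-i\alpha\zeta}$, normalized so that its integral over $\mathbf Q$ is the variance. For bounded $\zeta$, $S$ is a convergent power series in $\alpha$ for almost every $\mathbf Q$, so there is no ambiguity in letting $\alpha$ depend on $\mathbf Q$.

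Neither of the earlier kinds of surfaces makes Eq. (2) vanish around the specular direction. The heights in Ref. 2 are bounded, and are independent beyond a fixed distance. Equation (2) is then analytic in $\theta_s$, and cannot vanish on an interval without vanishing everywhere. For a Gaussian surface $S$ is a sum of positive multiples of the convolution powers of the power spectrum, and the second of these is positive near $Q=0$. We shall instead look for a surface such that all functions of the height have the same spectral gap.

Let $\mathcal A_K$ be the class of bounded functions whose Fourier transforms are supported in $Q_1\ge K$. Equivalently, such a function is $e^{iKx_1}$ times a function that is bounded and analytic in the upper half of the $x_1$ plane. The product of members of $\mathcal A_K$ and $\mathcal A_{K'}$ belongs to $\mathcal A_{K+K'}$, and each class is closed under bounded pointwise limits.

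We begin with $d=1$ and write $x=x_1$. Fix a wavenumber $K>0$ and a length $b$. Let $(a_j,y_j)$ be Poisson points in the half-plane $y>b$, with density $1/(4\pi y^2)$. Thus the $a_j$ have density $1/(4\pi b)$ on the line, and the ratios $b/y_j$ are independent and uniform on $(0,1)$. Let $\phi_0$ be an independent, uniformly distributed phase. The surface is

$$
\zeta(x)=F(\phi(x)),\qquad
\phi(x)=\phi_0+Kx+2\sum_j\left[\arctan\frac{x-a_j}{y_j}+\arctan\frac{a_j}{y_j}\right], \tag{3}
$$

where $F$ is any real Lipschitz function of period $2\pi$. Its peak-to-valley height $H$ is unrestricted. The derivative of the phase is a sum of positive terms with a finite mean,

$$
\phi'(x)=K+\sum_j\frac{2y_j}{(x-a_j)^2+y_j^2},\qquad \langle\phi'\rangle=K+\frac1{2b}, \tag{4}
$$

so the series converge with probability one. The process $\phi'$ is stationary, and $\phi(x)$ modulo $2\pi$ is uniform and independent of it. Hence $\zeta$ is stationary.

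On exponentiating Eq. (3) we obtain

$$
e^{i\phi(x)}=e^{i\phi_0+iKx}\prod_j\frac{B_{y_j}(x-a_j)}{B_{y_j}(-a_j)},\qquad B_y(x)=\frac{x-iy}{x+iy}. \tag{5}
$$

Each factor is analytic, and of modulus at most one, in the upper half-plane. Therefore $e^{i\phi}\in\mathcal A_K$, and $e^{in\phi}\in\mathcal A_{nK}$ for every $n\ge1$. By conjugation, the spectrum of $e^{-in\phi}$ lies in $Q\le-nK$. Now expand in a uniformly convergent Fourier series,

$$
e^{-i\alpha\zeta(x)}=\sum_{n=-\infty}^{\infty}c_n(\alpha)e^{in\phi(x)},\qquad
c_n(\alpha)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-i\alpha F(t)-int}\,dt. \tag{6}
$$

The term $n=0$ is the specular beam, and no other term has any spectrum in $|Q|<K$. This is our first result: *with probability one, the single-scattering amplitude of the surface (3) vanishes identically for*

$$
0<|\sin\theta_s-\sin\theta_0|<K/k_0, \tag{7}
$$

*at all wavelengths and angles of incidence, and for any roughness.* If $K=(2\pi/\lambda_0)\sin\theta_m$, the window (7) at normal incidence contains $0<|\theta_s|<\theta_m$ for every $\lambda\ge\lambda_0$.

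The property obtained in Ref. 2 can be kept as well. If $F$ is the triangular wave

$$
F(t)=H|t|/\pi,\qquad |t|\le\pi, \tag{8}
$$

then $|\zeta'|\ge HK/\pi$ by Eq. (4). For $HK/\pi\ge\tan(\theta_m/2)$, no normally incident ray is sent into $|\theta_s|<\theta_m$ by one reflection.

The cancellation also tolerates a finite illuminated region. Insert a weight $e^{-x^2/w^2}$ in the integral in Eq. (1), and move the contour for the $n$th term of Eq. (6) to $\operatorname{Im}x=w^2(nK-Q)/2$. For $|Q|<K$ and $n\ne0$, the integral of this term is then bounded by $\sqrt\pi\,w|c_n|\exp[-w^2(nK-Q)^2/4]$.

The intensity outside the window can be calculated exactly. Different terms of Eq. (6) are uncorrelated, because $\phi_0$ is uniform. The formula for the mean of a product over Poisson points gives

$$
C_n(x)\equiv\langle e^{in[\phi(x)-\phi(0)]}\rangle
=e^{inKx}\exp\int_b^\infty\!\frac{dy}{4\pi y^2}\int\! da\,\big[B_y^n(x-a)\overline{B_y^n(-a)}-1\big]. \tag{9}
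$$

For $n\ge1$ write $B_y^n=1-h$. The Laplace transform of the Laguerre polynomial $L_n$ shows that

$$
h(x)=-2y\int_0^\infty e^{-yp}L_n'(2yp)\,e^{ipx}\,dp. \tag{10}
$$

The bracket in Eq. (9) equals $[h(x-a)-h(-a)][\overline{h(-a)}-1]$. Its part linear in $h$ integrates to zero, since $h$ vanishes at infinity. Parseval's theorem, applied to the rest, yields

$$
C_n(x)=e^{inKx}\exp\left\{\int_0^\infty\frac{dp}{p}\,(e^{ipx}-1)\int_{2bp}^\infty e^{-t}[L_n'(t)]^2\,dt\right\}. \tag{11}
$$

Since $-L_n'=L_0+\dots+L_{n-1}$, the inner integral is $n+O(p)$, and so $C_n(x)=O(|x|^{-n})$. Thus $C_n$ is square integrable and has a spectral density $S_n$, supported in $Q\ge nK$. It follows that

$$
S(Q,\alpha)=\sum_{n\ge1}\left[|c_n(\alpha)|^2S_n(Q)+|c_{-n}(\alpha)|^2S_n(-Q)\right], \tag{12}
$$

a finite sum at each $Q$. In particular, $C_1(x)=e^{iKx}/(1-ix/2b)$, and $S_1(Q)=2b\,e^{-2b(Q-K)}$ for $Q>K$.

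The surface therefore produces no diffraction orders. Moreover, conditioning on the Poisson points in two strips of fixed width, about $a=0$ and $a=x$, changes $|C_n(x)|$ by at most a bounded factor, as Eq. (9) shows. The points in disjoint strips are independent, so the decay of every $C_n$ implies that the surface is mixing.

As an example, take $F(t)=(H/2)\cos t$, normal incidence, and $K=k_0\sin\theta_m$ with $\theta_m\ge30^\circ$. Only $n=1$ in Eq. (12) can radiate, and Eq. (2) becomes

$$
\left\langle\frac{\partial R}{\partial\theta_s}\right\rangle_{incoh}=
\begin{cases}
0,&|\theta_s|<\theta_m,\\[4pt]
2bk_0\,J_1^2\!\left(k_0H\cos^2\dfrac{\theta_s}{2}\right)e^{-2bk_0(|\sin\theta_s|-\sin\theta_m)},&|\theta_s|>\theta_m,
\end{cases} \tag{13}
$$

where $J_n$ is a Bessel function. The specular amplitude is proportional to $J_0(k_0H)$, and it too vanishes at the first zero of this function, $H\simeq0.383\lambda$. The mean square slope is $(H^2/8)[(K+1/2b)^2+1/4b^2]$. With this $H$, $b=\lambda/2$, and the angle $\theta_m=40.1^\circ$ of Ref. 2, the rms slope is $0.70$. The value reported there was $0.57$.

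We should check that multiple scattering has not been removed from the window along with single scattering. We do so for the sinusoidal $F$, at leading order in small-amplitude perturbation theory. The first-order amplitude vanishes in the window. Expansion of the boundary condition gives the second-order amplitude as $2\alpha_0(k)$ times the Fourier transform of

$$
X(x)=\zeta(x)\,\alpha_0(k-i\partial_x)\,\zeta(x).
$$

The intensity of order $H^4$ is thus proportional to the spectrum of $X$. Adding a Poisson point at $(a,y)$ multiplies $e^{i\phi}$ by $B_y(x-a)$ and a constant phase. By Eq. (10) with $n=1$, this changes $\langle X(x)\rangle$ by $\int\Delta_y(Q)e^{iQ(x-a)}dQ$, where, for $Q>0$,

$$
\Delta_y(Q)=\frac{H^2y^2}{4}e^{-yQ}\int_0^\infty e^{-2yp}\,[m_+(Q+p)-m_+(Q)+m_-(p)-m_-(0)]\,dp \tag{14}
$$

and $m_\pm(p)=\int S_1(P)\,\alpha_0(k\pm(P+p))\,dP$. For $Q<0$ one uses $|Q|$ and interchanges $m_+$ and $m_-$.

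The variance of a square-integrable function of Poisson points is at least the integral, against their density, of the squared modulus of the mean change caused by adding a point.$^{(11)}$ Applying this to smoothed values of $X$, we find that its spectrum is bounded below by $\frac12\int_b^\infty y^{-2}|\Delta_y(Q)|^2dy$. The bracket in Eq. (14) behaves as $2ip$ for large $p$, so its Laplace transform cannot vanish for all $y>b$. Hence the intensity of order $H^4$, to which the Kirchhoff term contributes nothing, is strictly positive throughout the window.

We next ask whether a gentler surface of the same height could do as well. Let $\zeta$ be any bounded, stationary, locally Lipschitz profile, and let $H=\sup\zeta-\inf\zeta$. Suppose that at normal incidence it produces no single scattering into $0<|\theta_s|<\theta_m$ throughout an interval of wavelengths, however short, whose lower end is $\lambda_0$. The map $(k_0,\theta_s)\mapsto(Q,\alpha)$ has the nonzero Jacobian $-k_0(1+\cos\theta_s)$. The spectrum therefore vanishes on an open set of the $(Q,\alpha)$ plane, whose projection on the $Q$ axis is $0<|Q|<K=(2\pi/\lambda_0)\sin\theta_m$.

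Take a rectangle $I\times I'$ in this set, and a rapidly decreasing function $\chi$ with spectrum in $I$. For $\alpha\in I'$ the integral $\int\bar\chi\,e^{-i\alpha\zeta}dx$ has zero mean and zero variance. It is entire in $\alpha$, so with probability one it vanishes for all $\alpha$. Fourier inversion in $\alpha$ then gives $\int_{\zeta>z}\bar\chi\,dx=0$ for every level $z$. Countably many choices of the rectangle and of $\chi$ show that the indicator function of each set $\{\zeta>z\}$ has no spectrum in $0<|Q|<K$.

This indicator is consequently a constant plus a function with the gap $(-K,K)$. The constant is obtained by convolution with a positive, narrow-band kernel of unit integral, so it lies strictly between $0$ and $1$ if $\inf\zeta<z<\sup\zeta$. Eremenko and Novikov$^{(12)}$ proved that the sign changes of a nonzero, bounded, real function with the gap $(-K,K)$ have lower density at least $K/\pi$ on the positive axis. Every intermediate level is therefore crossed with at least this density. The integral of $|\zeta'|$ over an interval is the integral over $z$ of the number of crossings. Fatou's lemma now gives our second result: *every such surface obeys*

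$$
\langle|\zeta'|\rangle\ \ge\ \frac{K\langle H\rangle}{\pi}=\frac{2\langle H\rangle}{\lambda_0}\sin\theta_m . \tag{15}
$$

If $F$ has one maximum and one minimum per period, the surface (3) has $\langle|\zeta'|\rangle=(H/\pi)(K+1/2b)$. Letting $b$ grow, we see that *the constant in Eq. (15) cannot be improved.* Letting $\lambda_0\to0$, we see that no bounded rough surface of finite mean slope has an exact window of fixed angular width at all wavelengths. The independence of wavelength found in Ref. 2 thus belongs to the geometrical optics limit alone.

The method of Ref. 2 also prescribes the intensity outside the window, and this too can be done exactly. Our third result is the following. *Let $d=1$ or $2$, and fix the wavelength and a nongrazing direction of incidence. Let $A\ge0$ be a function of the scattering direction, continuous outside a closed set of measure zero, with $\int A\,d\Omega_s\le1$. Then there is a bounded, Lipschitz, stationary, ergodic surface for which Eq. (2) equals $A$ almost everywhere, and for which the Kirchhoff term contains no specular beam and no other discrete beam.*

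The derivation has three steps. We first make Eq. (1) linear in an auxiliary field, then choose this field to produce a given distribution approximately, and finally remove the error.

For the first step, let $u(\mathbf x,z)=2\operatorname{Re}v(\mathbf x,z)$ for $0\le z\le H$. We assume that $v$ is bounded and Lipschitz, and that for some $\eta>0$

$$
v(\cdot,z)\in\mathcal A_0,\qquad \int_0^Hv\,dz=0,\qquad 1+u\ge\eta/2. \tag{16}
$$

We claim that for every sufficiently large $M$ there is a surface such that, for all $\alpha$,

$$
e^{-i\alpha\zeta(\mathbf x)}=\frac1H\int_0^He^{-i\alpha z}[1+u(\mathbf x,z)]\,dz+\text{terms with spectrum in }|Q_1|\ge M. \tag{17}
$$

If $M>2k_0$, the last terms do not radiate.

To construct the surface, we apply the filtered exponential of click modulation$^{(8)}$ to all of its levels at once. With $F$ given by Eq. (8), put

$$
f(\mathbf x,t)=i\int_0^tv(\mathbf x,F(t'))\,dt'.
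$$

By Eq. (16), $f$ belongs to $\mathcal A_0$ and has period $2\pi$ in $t$. Let $E$ be obtained from $e^f$ by multiplying its Fourier transform by a fixed smooth function of $Q_1/M$, equal to $1$ for $|Q_1|\le M$ and to $0$ for $|Q_1|\ge2M$. The spectrum of $E$ lies in $0\le Q_1\le2M$, and $E-e^f\in\mathcal A_M$. Because $e^f$ and $\partial_te^f$ are uniformly Lipschitz in $x_1$, the difference $E-e^f$ and its $t$ derivative are uniformly $O(1/M)$. For large $M$ the power series of the logarithm therefore defines

$$
\rho=\ln[1+e^{-f}(E-e^f)]\in\mathcal A_M,\qquad E=e^{f+\rho},\qquad|\partial_t\rho|\le\eta/8 .
$$

The function $\Phi(\mathbf x,t)=t+2\operatorname{Im}(f+\rho)$ increases by $2\pi$ over a period, and

$$
\partial_t\Phi=1+u(\mathbf x,F(t))+2\operatorname{Im}\partial_t\rho\ \ge\ \eta/4 . \tag{18}
$$

We can thus define a new phase $\phi$, and a Lipschitz surface, by

$$
\Phi(\mathbf x,\phi(\mathbf x))=\tau\equiv3Mx_1+\phi_0,\qquad \zeta(\mathbf x)=F(\phi(\mathbf x)), \tag{19}
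$$

where $\phi_0$ is again an independent uniform phase.

Let $G(t)=e^{-i\alpha F(t)}$. With the first argument of $\Phi$ held fixed, $G(\phi)$ is a periodic, uniformly Lipschitz function of $\tau$. After a change of variable and an integration by parts, its uniformly convergent Fourier series reads

$$
G(\phi)=\frac1{2\pi}\int_{-\pi}^{\pi}G\,\partial_t\Phi\,dt+\sum_{n\ne0}\frac1{2\pi in}\int_{-\pi}^{\pi}G'(t)\,e^{in(\tau-\Phi)}\,dt. \tag{20}
$$

As a function of $\mathbf x$,

$$
e^{i(\tau-\Phi)}=e^{i(\phi_0-t)}\,\big(e^{3iMx_1}\bar E\big)\,e^{-f-\rho}
$$

is the product of a member of $\mathcal A_M$ and a member of $\mathcal A_0$. Every term with $n\ne0$ therefore has its spectrum in $|Q_1|\ge M$. The same is true of the contribution of $\rho$ to the first term. By Eq. (18), what remains is the integral in Eq. (17), and the claim is proved.

For the second step, let $T(\mathbf Q)$ be the value of $S$ that makes Eq. (2) equal to $A$. Then

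$$
A\,d\Omega_s=\frac{(Q^2+\alpha^2)^2}{4\alpha^2\alpha_0(q)\alpha_0(k)}\,T\,d^dQ. \tag{21}
$$

The fraction exceeds one for $\mathbf Q\ne0$, because $\alpha^2\ge4\alpha_0(q)\alpha_0(k)$. Hence $\int T\,d^dQ<1$. After discarding a set of measure zero, we may suppose that $T$ is continuous and positive on an open set $\mathcal O$ of radiating wave vectors, that it vanishes elsewhere, and that $Q_1\ne0$ in $\mathcal O$. If $\mathcal O$ is empty we simply take $u=0$.

Write $\mathbf r=(\mathbf x,z)$ and $\boldsymbol\xi=(\mathbf Q,\alpha)$, and let $\mathbf k_i=(\mathbf k,-\alpha_0(k))$ be the incident wave vector. Every physical momentum transfer is a zero of the polynomial

$$
D(\boldsymbol\xi)=|\boldsymbol\xi|^2+2\mathbf k_i\cdot\boldsymbol\xi ,
$$

and at such a zero $D(n\boldsymbol\xi)=n(n-1)|\boldsymbol\xi|^2$ for every integer $n$. Define the polynomials

$$
\Pi_1(\boldsymbol\xi)=\alpha D(-\boldsymbol\xi),\qquad \Pi_n(\boldsymbol\xi)=\alpha D(-\boldsymbol\xi)D(\boldsymbol\xi)\quad(n\ge2).
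$$

For physical $\boldsymbol\xi$ we have $\alpha\ge\alpha_0(k)>0$, so $\Pi_n(n\boldsymbol\xi)$ is bounded away from zero.

Divide the mean surface into the Voronoi cells of Poisson points $\mathbf x_m$ of density $(\nu\Lambda)^{-d}$. Let $\psi_m$ be the indicator of the $m$th cell convolved with $\Lambda^{-d}\kappa(\mathbf x/\Lambda)$, where $\kappa\ge0$ is rapidly decreasing, has unit integral, and has its spectrum in the unit ball. Then $\sum_m\psi_m=1$, and the moduli of the derivatives of the $\psi_m$ of order $l$ have a sum that is uniformly $O(\Lambda^{-l})$.

Give each cell an independent uniform phase $\varphi_m$ and an independent physical momentum transfer $\boldsymbol\xi_m$. Its component $\mathbf Q_m$ is drawn from a continuous probability density $\mu$ of compact support in $\mathcal O$. With a smooth function $0\le\beta\le1$ of compact support in $(0,1)$, set

$$
u_\mu=2\operatorname{Re}\sum_m\sum_{n=1}^N\gamma_n\frac{\Pi_n(-i\nabla)}{\Pi_n(n\boldsymbol\xi_m)}
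\left[\psi_m(\mathbf x)\,\beta(z/H)\,e^{in[\boldsymbol\xi_m\cdot(\mathbf r-\mathbf x_m)+\varphi_m]}\right], \tag{22}
$$

where $\gamma_n=(1-\eta)[1-n/(N+1)]$ and $0<\eta<1$.

This field satisfies Eq. (16). When all derivatives act on the exponentials, the positivity of the Fejér kernel shows that the result is at least $-(1-\eta)$. The remaining terms are $O(1/H+1/\Lambda)$, uniformly in $\mu$ and in the realization. Thus $1+u_\mu\ge\eta/2$ once $H$ and $\Lambda$ exceed a length independent of $\mu$. Each term has zero integral over $z$, owing to the factor $\alpha$ in $\Pi_n$. Its spectrum lies within $1/\Lambda$ of $n\mathbf Q_m$, and so, for large $\Lambda$, on one side of $Q_1=0$. Conjugating the terms on the negative side gives $u_\mu=2\operatorname{Re}v$ with $v\in\mathcal A_0$. The bounds on $v$ and its gradient are independent of $\mu$ and $\Lambda$.

Now insert Eq. (22) in Eq. (17) and take the Fourier transform at a physical $\boldsymbol\xi$. All terms with $n\ge2$, and all the complex conjugate terms, contain the factor $D(\boldsymbol\xi)=0$. They are nonradiating sources,$^{(9)}$ needed only to keep $1+u$ real and positive. The surviving terms are uncorrelated, and give the spectral density

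$$
T_\mu(\mathbf Q)=\gamma_1^2\int d^dQ'\,\mu(\mathbf Q')\,W_\Lambda(\mathbf Q-\mathbf Q')
\left|\frac{\Pi_1(\boldsymbol\xi)}{\Pi_1(\boldsymbol\xi')}\int_0^1\beta(t)e^{-iH(\alpha-\alpha')t}dt\right|^2 . \tag{23}
$$

Here $\boldsymbol\xi'=(\mathbf Q',\alpha')$ is also physical, and $W_\Lambda$ is the spectral density of $\sum_me^{i\varphi_m}\psi_m$. It is supported in $|\mathbf Q|\le1/\Lambda$. Its integral $\Gamma=\langle\sum_m\psi_m^2\rangle$ is independent of $\Lambda$, and tends to one as $\nu\to\infty$, when the cells become large compared with the smoothing length.

It follows that $T_\mu$ is continuous, is supported within $1/\Lambda$ of the support of $\mu$, and satisfies, at fixed $H$,

$$
T_\mu\to\sigma\mu\ \text{ uniformly as }\Lambda\to\infty,\qquad
\sigma=\gamma_1^2\,\Gamma\left(\int_0^1\beta\,dt\right)^2. \tag{24}
$$

Each factor in $\sigma$ can be brought as close to one as we please. We choose $\eta$, $N$, $\nu$, and $\beta$ so that $\sigma>\int T$, and then fix $H$ to be a sufficiently large multiple of $\pi/\alpha_0(k)$.

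For the third step, put $\epsilon=\sqrt\sigma-(\int T)^{1/2}$ and $T_0=T$. Suppose that $T_j$ is continuous, positive, and integrable on $\mathcal O$. Choose a density $\mu_j$ as above and a number $s_j>0$ such that

$$
\sigma s_j^2\mu_j<T_j\ \text{ on }\mathcal O,\qquad \int(T_j-\sigma s_j^2\mu_j)<\epsilon^24^{-j-1}.
$$

The difference $T_j-\sigma s_j^2\mu_j$ has a positive minimum on a compact neighborhood of the support of $\mu_j$. By Eq. (24), we can therefore take $\Lambda_j$ so large that

$$
T_{j+1}=T_j-s_j^2T_{\mu_j}
$$

is again continuous and positive on $\mathcal O$, with an integral smaller than $\epsilon^24^{-j-1}$. Since $\sigma s_j^2\le\int T_j$, this recursion yields

$$
\sum_{j\ge0}s_j\le\frac{(\int T)^{1/2}+\epsilon}{\sqrt\sigma}=1,\qquad
\sum_{j\ge0}s_j^2T_{\mu_j}=T\quad\text{almost everywhere}. \tag{25}
$$

Take $u=\sum_js_ju_{\mu_j}$, with independent summands. The first relation in Eq. (25) ensures that $u$ satisfies Eq. (16). The second ensures that the surface (19) has exactly the spectral density $T$ in the radiating directions. The surface is built in a translation-covariant way from marked Poisson processes, which are mixing, and from an independent carrier of uniform phase, which is ergodic. It is therefore stationary and ergodic. Finally, Eq. (17) gives $\langle e^{-i\alpha\zeta}\rangle=H^{-1}\int_0^He^{-i\alpha z}dz$, which vanishes at $\alpha=2\alpha_0(k)$ by our choice of $H$. This completes the derivation.

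In particular, the distribution sought in Ref. 2, equal to zero for $|\theta_s|<\theta_m$ and to $\cos\theta_s/[2(1-\sin\theta_m)]$ otherwise, is attained exactly at any chosen wavelength. So is a circularly symmetric distribution with a dark central cone, for a two-dimensional surface. If $T$ vanishes for $|\mathbf Q|<K$, where $K\le2k_0$, no term of Eq. (22) has any spectrum there. By Eq. (17), the region $0<|\mathbf Q|<K$ then stays dark in individual realizations at all other wavelengths and angles of incidence.

We have shown that single scattering can be removed exactly from a range of angles without assuming either weak roughness or a short wavelength. Since the gap is shared by all functions of the height, the same window appears in the first-order small-amplitude and small-slope approximations$^{(10)}$ for metals and dielectrics, and in transmission through a thin phase screen. The argument does not cover approximations that use slope-dependent Fresnel coefficients. We also emphasize that the third result prescribes the single-scattering term and not the total intensity. The surfaces (19) have deep subwavelength grooves, and their multiple scattering need not be small. For experiments, the surfaces (3) are the natural candidates, since they are explicit, can be smooth, and have nearly the least mean slope that an exact window permits at their height.
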